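\documentclass[times,sort&compress,3p]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dto}{\rightsquigarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathds{1}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\Exp}{\operatorname{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
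\newcommand{\bT}{\bm{T}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bX}{\bm{X}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{frontmatter}
\title{A short proof of the weak convergence of the weighted empirical beta copula process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The empirical beta copula is a smooth, rank-based copula estimator. Berghaus and
Segers showed that, for geometrically alpha-mixing observations, the associated
process converges weakly on the whole unit cube after division by a weight that
vanishes on parts of the boundary. We give a short proof of their theorem, under the
same assumptions and for the same weights. The idea is to bound the H\"older seminorm
of the process, which takes care of all parts of the boundary at once. Smoothing and
ranking are combined into one random change of variables, so that no bias term has to
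be estimated. The proof uses no earlier limit theorem for empirical, quantile or copula
processes, and it also yields convergence in H\"older norms.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Rank-based inference on the dependence between the components of a random vector
usually starts from the empirical copula \cite{Rus76,Deh79}. The associated process has
a Gaussian limit with respect to the supremum norm, for independent observations as
well as for time series \cite{Seg12,BucVol13}. Statistics that emphasize the tails call
for a stronger norm, in which the process is divided by a weight that vanishes on parts
of the boundary of the unit cube. Berghaus, B\"ucher and Volgushev \cite{BerBucVol17}
obtained such a result for the empirical copula, with a thin boundary layer removed.

The empirical beta copula of Segers, Sibuya and Tsukahara \cite{SegSibTsu17} has exactly
uniform margins, and for this estimator nothing needs to be removed. This is the main
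theorem of Berghaus and Segers \cite{BerSeg18}, who applied it to tests of independence
and to the estimation of Pickands dependence functions. It has since been used in the
study of subsampling \cite{KojSte19}.

The proof in \cite{BerSeg18}, the only one we know of, has two layers. The first is the
weighted theorem of \cite{BerBucVol17}, extended to a larger domain. That theorem rests
in turn on results for weighted empirical and quantile processes \cite{ShaYu96,CsoYu96}
and on cumulant bounds \cite{KleVolDetHal16}. The second layer transfers the result to
the smoothed estimator. It involves a second-order expansion of the bias, inverse
moments of binomial variables, concentration inequalities for the weight function, and
a separate treatment of the boundary regions.

In this paper we replace both layers by one direct argument, built on three
observations. First, the weight is a power of the distance to a set on which the process
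vanishes. It is therefore enough to control the H\"older seminorm of the process, and
the shape of the weight plays no further role. Second, the empirical beta copula is the
conditional mean of an ordinary empirical distribution function evaluated at a random
point. The displacement of this point satisfies an exact equation, which replaces
quantile process theory. Third, the process and its linear approximation are
conditional means of the same random function $\Phi$, at two nearby arguments. One
H\"older estimate for $\Phi$ thus gives tightness and identifies the limit. From the
theory of mixing sequences we need only the covariance inequality and the central limit
theorem for bounded real variables.

Several ingredients are borrowed. The auxiliary uniform sample in
Section~\ref{sec:estimates} comes from the sampling scheme in \cite{SegSibTsu17}, itself
a variant of a construction in \cite{Bak08}. Coupling binomial variables is also a known
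way to study the modulus of continuity of Bernstein polynomials \cite{Lin82}. The
first-order expansion of the copula along a segment follows
\cite[Proposition~3.1]{Seg12}, and our Lemma~\ref{lem:deriv} is a variant of Lemma~4.3
there. Lemma~\ref{lem:moment} uses the largest-gap method of \cite{DouPor83,DouLou99}.
Lemma~\ref{lem:osc}, proved by Kolmogorov's dyadic chaining, is close to Condition~4.1
and Proposition~4.4 in \cite{BerBucVol17}. Tightness in H\"older norms goes back to
Lamperti \cite{Lam62}; see \cite{Ham00} for mixing sequences and \cite{HamSuq99} for
smoothed univariate empirical processes. For independent observations, an almost sure
rate for the linear approximation of the empirical beta copula process is given in
\cite{Koj22}.

The theorem and the two estimates behind it are stated in Section~\ref{sec:main} and
proved in Section~\ref{sec:proof}. The three lemmas needed along the way are proved in
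Section~\ref{sec:aux}.

\section{Notation and main result}
\label{sec:main}

Consider a strictly stationary sequence $\bX_i=(X_{i,1},\ldots,X_{i,d})$, $i\in\Z$, with
$d\ge2$, continuous marginal distribution functions $F_1,\ldots,F_d$, and copula $C$.
Its alpha-mixing coefficients are
\[
  \alpha(k)=\sup\bigl\{|\Prob(A\cap B)-\Prob(A)\Prob(B)| :
  A\in\sigma(\bX_i,\,i\le0),\ B\in\sigma(\bX_i,\,i\ge k)\bigr\},\qquad k\ge1,
\]
and we put $\alpha(0)=1$. Inequalities between vectors are componentwise, and $|\bx|$
is the maximum norm. Every copula is $d$-Lipschitz for this norm.

Let $R_{i,j}$ be the rank of $X_{i,j}$ among $X_{1,j},\ldots,X_{n,j}$. The empirical beta
copula and its process are
\[
  C_n^\beta(\bu)=\frac1n\sum_{i=1}^n\prod_{j=1}^dF_{n,R_{i,j}}(u_j),\qquad
  \Cb_n^\beta=\sqrt n\,(C_n^\beta-C),
\]
where $F_{n,r}(t)=\sum_{s=r}^n\binom ns t^s(1-t)^{n-s}$ is the distribution function of
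the beta law with parameters $r$ and $n+1-r$. If there are no ties, the margins of
$C_n^\beta$ equal $n^{-1}\sum_{r=1}^nF_{n,r}(t)=t$, so $C_n^\beta$ is a copula. The weight
function is
\[
  g(\bu)=\min_{1\le j\le d}\min\Bigl\{u_j,\ \max_{k\ne j}(1-u_k)\Bigr\},
  \qquad \bu\in[0,1]^d.
\]
Ratios with denominator $g^\omega$ are set to zero on $\{g=0\}$. The smoothness
assumption is the one in \cite{Seg12,BerBucVol17,BerSeg18}. Write $\rho(t)=t(1-t)$ and
$V_j=\{\bu\in[0,1]^d:0<u_j<1\}$.

\begin{condition}
\label{cond:smooth}
(i) For each $j$, the derivative $\dot C_j=\partial C/\partial u_j$ exists and is
continuous on $V_j$.

(ii) For all $j,k$, the derivative $\ddot C_{jk}=\partial^2C/\partial u_j\partial u_k$
exists and is continuous on $V_j\cap V_k$, and on that set
$|\ddot C_{jk}(\bu)|\le K\min\{1/\rho(u_j),1/\rho(u_k)\}$ for some constant $K$.
\end{condition}

We put $\dot C_j=0$ outside $V_j$, so that $0\le\dot C_j\le1$ everywhere. The vectors
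$\bU_i$ with components $U_{i,j}=F_j(X_{i,j})$ have distribution function $C$. Let $G_n$
be the empirical distribution function of $\bU_1,\ldots,\bU_n$ and let
$\alpha_n=\sqrt n\,(G_n-C)$. Let $\alpha_C$ be the centered Gaussian process with
continuous trajectories and covariance function
\[
  \Cov\{\alpha_C(\bu),\alpha_C(\bv)\}
  =\sum_{i\in\Z}\Cov\bigl(\ind_{\{\bU_0\le\bu\}},\ind_{\{\bU_i\le\bv\}}\bigr);
\]
its existence is checked in Section~\ref{sec:reduction}. An extra index $j$ denotes the
$j$-th margin, as in $\alpha_{n,j}(t)=\alpha_n(1,\ldots,1,t,1,\ldots,1)$. Define
\[
  \bar\Cb_n(\bu)=\alpha_n(\bu)-\sum_{j=1}^d\dot C_j(\bu)\,\alpha_{n,j}(u_j),\qquad
  \Cb_C(\bu)=\alpha_C(\bu)-\sum_{j=1}^d\dot C_j(\bu)\,\alpha_{C,j}(u_j).
\]
Weak convergence in the sense of \cite{VanWel96} is denoted by $\dto$. The following
result is Theorem~2 in \cite{BerSeg18}.

\begin{theorem}
\label{thm:main}
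Let $(\bX_i)_i$ be strictly stationary with $\alpha(k)=\mathrm{O}(a^k)$ for some
$a\in(0,1)$. Suppose that, almost surely, there are no ties in any of the $d$ components,
and that $C$ satisfies Condition~\ref{cond:smooth}. Then, for every $\omega\in[0,1/2)$,
\[
  \Cb_n^\beta/g^\omega\dto\Cb_C/g^\omega\quad\text{in }\ell^\infty([0,1]^d),
  \qquad n\to\infty.
\]
\end{theorem}

We deduce the theorem from two estimates that do not involve $g$. For a function $f$ on
$[0,1]^d$, write $\|f\|_\infty=\sup|f|$ and
$|f|_\theta=\sup_{\bu\ne\bv}|f(\bu)-f(\bv)|/|\bu-\bv|^\theta$.

\begin{proposition}
\label{prop:est}
Under the assumptions of Theorem~\ref{thm:main}, for every $\theta\in(0,1/2)$ there is a
constant $c$ such that, for all $n\ge1$,
\[
  \Exp|\Cb_n^\beta|_\theta\le c,\qquad
  \Exp\|\Cb_n^\beta-\bar\Cb_n\|_\infty\le c\,n^{-\theta/2}.
\]
\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}
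\label{sec:proof}

From now on, $c$ is a finite constant that may change from line to line. It may depend
on $d$, $K$, the mixing coefficients and the exponents that have been fixed, but not on
$n$, the sample, or points of the cube. By right-continuity, the suprema whose
expectations we take can be restricted to rational points, so they are measurable.

We use two classical facts \cite[Theorems~17.2.1 and~18.5.4]{IbrLin71}.
\begin{itemize}
\item[(F1)] If $\xi$ and $\zeta$ are bounded and measurable with respect to
$\sigma(\bX_l,\,l\le i)$ and $\sigma(\bX_l,\,l\ge i+k)$, respectively, then
$|\Cov(\xi,\zeta)|\le4\alpha(k)\|\xi\|_\infty\|\zeta\|_\infty$.
\item[(F2)] If $\sum_k\alpha(k)<\infty$ and $Y_i=\varphi(\bX_i)$ is bounded and centered,
then $n^{-1/2}\sum_{i=1}^nY_i$ converges weakly to the centered, possibly degenerate,
normal law with variance $\sum_{i\in\Z}\Cov(Y_0,Y_i)$.
\end{itemize}

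\subsection{Reduction to Proposition~\ref{prop:est}}
\label{sec:reduction}

By (F2) and the Cram\'er--Wold device, the finite-dimensional distributions of
$\alpha_n$ converge to those of $\alpha_C$. The moment bound in Lemma~\ref{lem:moment}
passes to the limit, so Kolmogorov's criterion provides the continuous version of
$\alpha_C$. As $\alpha_{C,j}$ vanishes at $0$ and $1$, and $\dot C_j$ is bounded and
continuous on $V_j$, the trajectories of $\Cb_C$ are continuous too.

Fix $\theta\in(\omega,1/2)$. For $L>0$, let $\Kc_L$ be the set of functions $f$ that
vanish on $\{g=0\}$ and satisfy $|f|_\theta\le L$. By the Arzel\`a--Ascoli theorem,
$\Kc_L$ is compact in the space $\mathcal C$ of continuous functions on $[0,1]^d$. All
copulas agree on $\{g=0\}$, so the first estimate in Proposition~\ref{prop:est} gives
$\Prob(\Cb_n^\beta\notin\Kc_L)\le c/L$. By the second estimate, the finite-dimensional
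distributions of $\Cb_n^\beta$ have the same limits as those of $\bar\Cb_n$, namely those
of $\Cb_C$. Hence $\Cb_n^\beta\dto\Cb_C$ in $\mathcal C$, and
$\Prob(\Cb_C\notin\Kc_L)\le c/L$ by the portmanteau theorem.

For every $\bu$ there is a point $\bz\in\{g=0\}$ with $|\bu-\bz|=g(\bu)$. Indeed, if
$g(\bu)=u_j$, replace $u_j$ by $0$; if $g(\bu)=\max_{k\ne j}(1-u_k)$, replace all $u_k$
with $k\ne j$ by $1$. Every $f\in\Kc_L$ therefore satisfies $|f|\le Lg^\theta$, and thus
\[
  \bigl\|f/g^\omega-f/\max(g,\delta)^\omega\bigr\|_\infty\le L\delta^{\theta-\omega},
  \qquad\delta>0.
\]
In particular, $f/g^\omega\in\mathcal C$. The map $f\mapsto f/\max(g,\delta)^\omega$ is
continuous on $\mathcal C$. So, for every $1$-Lipschitz function
$\psi:\ell^\infty([0,1]^d)\to[0,1]$,
\[
  \limsup_{n\to\infty}
  \bigl|\Exp\psi(\Cb_n^\beta/g^\omega)-\Exp\psi(\Cb_C/g^\omega)\bigr|
  \le2L\delta^{\theta-\omega}+2c/L.
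\]
Letting $\delta\to0$ and then $L\to\infty$ yields Theorem~\ref{thm:main}.

\subsection{Proof of Proposition~\ref{prop:est}}
\label{sec:estimates}

Let $\eps_n=n^{-1/\{2(1-\theta)\}}$, so that
\begin{equation}
\label{eq:eps}
  n^{-1/2}=\eps_n^{1-\theta},\qquad n^{-1}\le\eps_n\le n^{-1/2}.
\end{equation}
Take independent uniform random vectors $\bm W_1,\ldots,\bm W_n$ on $[0,1]^d$, independent
of the data. Let $H_{n,j}$ be the empirical distribution function of their $j$-th
components, and put $\gamma_{n,j}(t)=\sqrt n\,\{H_{n,j}(t)-t\}$. We write $\Exp_*$ for the
expectation over the $\bm W_i$ with the data held fixed. Lemma~\ref{lem:osc}, applied to
$(\bU_i)_i$ and to $(\bm W_i)_i$, provides random variables $M=M_n\ge1$ with
$\Exp M^2\le c$ such that, for all $\bu,\bv,s,t$ and $j$,
\begin{equation}
\label{eq:M}
  |\alpha_n(\bu)-\alpha_n(\bv)|\le M(|\bu-\bv|+\eps_n)^\theta,\qquad
  |\gamma_{n,j}(s)-\gamma_{n,j}(t)|\le M(|s-t|+\eps_n)^\theta.
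\end{equation}
Almost surely, the $U_{i,j}$ and $W_{i,j}$ lie in $(0,1)$, and $U_{1,j},\ldots,U_{n,j}$ are
distinct with ranks $R_{1,j},\ldots,R_{n,j}$. We work on this event.

\paragraph{Step 1: a representation}
Let $T_j(t)$ be the order statistic of $U_{1,j},\ldots,U_{n,j}$ of rank $nH_{n,j}(t)$, with
$T_j(t)=0$ if $H_{n,j}(t)=0$. Put $\bT(\bu)=(T_1(u_1),\ldots,T_d(u_d))$. Then
\[
  U_{i,j}\le T_j(t)\iff R_{i,j}\le nH_{n,j}(t).
\]
This has two consequences. Since the $nH_{n,j}(u_j)$ are independent binomial variables
with parameters $n$ and $u_j$, we have $C_n^\beta(\bu)=\Exp_*G_n(\bT(\bu))$. Further,
averaging over $i$ gives $G_{n,j}(T_j(t))=H_{n,j}(t)$, that is,
\begin{equation}
\label{eq:T}
  \sqrt n\,\{T_j(u_j)-u_j\}=b_j(\bu,\bT(\bu)),\qquad\text{where}\quad
  b_j(\bu,\bx)=\gamma_{n,j}(u_j)-\alpha_{n,j}(x_j).
\end{equation}
For $\bu,\bx\in[0,1]^d$, define
\[
  D_j(\bu,\bx)=\int_0^1\dot C_j\bigl((1-t)\bu+t\bx\bigr)\diff t,\qquad
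  \Phi(\bu,\bx)=\alpha_n(\bx)+\sum_{j=1}^db_j(\bu,\bx)\,D_j(\bu,\bx).
\]
We have $C(\bx)-C(\bu)=\sum_j(x_j-u_j)D_j(\bu,\bx)$. This holds on the boundary too,
because the open segment from $\bu$ to $\bx$ lies in $V_j$ whenever $x_j\ne u_j$. By
\eqref{eq:T}, it follows that $\Phi(\bu,\bT(\bu))=\sqrt n\,\{G_n(\bT(\bu))-C(\bu)\}$. On the
other hand, $D_j(\bu,\bu)=\dot C_j(\bu)$ and $\Exp_*\gamma_{n,j}(u_j)=0$. Hence
\begin{equation}
\label{eq:rep}
  \Cb_n^\beta(\bu)=\Exp_*\Phi(\bu,\bT(\bu)),\qquad \bar\Cb_n(\bu)=\Exp_*\Phi(\bu,\bu).
\end{equation}

\paragraph{Step 2: a H\"older estimate for $\Phi$}
Let $\bu,\bv,\bx,\by\in[0,1]^d$ and put $h=|\bu-\bv|+|\bx-\by|+\eps_n$. The functions
$\gamma_{n,j}$ and $\alpha_{n,j}$ vanish at $0$ and $1$, and $\min(t,1-t)\le2\rho(t)$. So
\eqref{eq:M} gives
\begin{equation}
\label{eq:b}
  |b_j(\bu,\bx)-b_j(\bv,\by)|\le2Mh^\theta,\qquad
  |b_j(\bu,\bx)|\le4M\bigl[\{\rho(u_j)+\rho(x_j)\}^\theta+\eps_n^\theta\bigr].
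\end{equation}
By the second inequality, Lemma~\ref{lem:deriv} and $0\le D_j\le1$, we have
$|b_j(\bu,\bx)|\,|D_j(\bu,\bx)-D_j(\bv,\by)|\le cMh^\theta$. By the first inequality,
$|b_j(\bu,\bx)-b_j(\bv,\by)|\,D_j(\bv,\by)\le2Mh^\theta$. Adding these bounds over $j$ and
using \eqref{eq:M} for the term $\alpha_n$, we obtain
\begin{equation}
\label{eq:Phi}
  |\Phi(\bu,\bx)-\Phi(\bv,\by)|\le cM\bigl(|\bu-\bv|+|\bx-\by|+\eps_n\bigr)^\theta.
\end{equation}

\paragraph{Step 3: the two estimates}
By \eqref{eq:T} and \eqref{eq:b}, $|\bT(\bu)-\bu|\le8Mn^{-1/2}$. Equations \eqref{eq:rep}
and \eqref{eq:Phi} then give
\[
  \|\Cb_n^\beta-\bar\Cb_n\|_\infty
  \le c\Exp_*\bigl\{M(8Mn^{-1/2}+\eps_n)^\theta\bigr\}\le c\,n^{-\theta/2}\Exp_*M^2.
\]
Taking expectations proves the second estimate.

For the first one, fix $\bu,\bv$, put $r=|\bu-\bv|+\eps_n$, and define $\lambda\ge1$ by
$\lambda r=r+|\bT(\bu)-\bT(\bv)|$. From \eqref{eq:T}, \eqref{eq:b} and
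$n^{-1/2}=\eps_n^{1-\theta}\le r^{1-\theta}$, we get
\[
  \lambda r\le r+|\bu-\bv|+2Mn^{-1/2}(\lambda r)^\theta
  \le2r+2M\lambda^\theta r\le4M\lambda^\theta r.
\]
Thus $\lambda^\theta\le\lambda^{1-\theta}\le4M$. Using \eqref{eq:rep} and \eqref{eq:Phi}
once more,
\[
  |\Cb_n^\beta(\bu)-\Cb_n^\beta(\bv)|\le c\Exp_*\bigl\{M(\lambda r)^\theta\bigr\}
  \le c\,(|\bu-\bv|+\eps_n)^\theta\Exp_*M^2.
\]
This is the required bound if $|\bu-\bv|\ge\eps_n$. If $|\bu-\bv|<\eps_n$, then, since
$C_n^\beta$ and $C$ are copulas, \eqref{eq:eps} gives
\[
  |\Cb_n^\beta(\bu)-\Cb_n^\beta(\bv)|\le2d\sqrt n\,|\bu-\bv|\le2d\,|\bu-\bv|^\theta.
\]
Hence $|\Cb_n^\beta|_\theta\le c\Exp_*M^2$, and taking expectations completes the proof.
\qed

\begin{remark}
The last paragraph of Section~\ref{sec:reduction} also applies with $f(\bu)-f(\bv)$ in
place of $f(\bu)$ and $|\bu-\bv|$ in place of $g(\bu)$. It shows that
$\{\Cb_n^\beta(\bu)-\Cb_n^\beta(\bv)\}/|\bu-\bv|^\omega$, set to zero on the diagonal,
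converges weakly in $\ell^\infty([0,1]^{2d})$ to the same expression in $\Cb_C$. In other
words, $\Cb_n^\beta\dto\Cb_C$ in every H\"older norm of order $\omega<1/2$.
\end{remark}

\section{Auxiliary results}
\label{sec:aux}

\subsection{The partial derivatives of the copula}

\begin{lemma}
\label{lem:deriv}
Under Condition~\ref{cond:smooth}, for $\theta\in(0,1/2)$, all $j$ and all
$\bu,\bv,\bx,\by\in[0,1]^d$,
\[
  \{\rho(u_j)+\rho(x_j)\}^\theta\,|D_j(\bu,\bx)-D_j(\bv,\by)|
  \le c\,(|\bu-\bv|+|\bx-\by|)^\theta.
\]
\end{lemma}

\begin{proof}
The function $\phi(\bw)=\rho(w_j)\dot C_j(\bw)$ is continuous on $[0,1]^d$, and its partial
derivatives on $(0,1)^d$ are bounded by $K+1$. It is therefore Lipschitz on $[0,1]^d$, and
\[
  \rho(w_j)\,|\dot C_j(\bw)-\dot C_j(\bw')|
  \le|\phi(\bw)-\phi(\bw')|+|\rho(w_j)-\rho(w_j')|\le c\,|\bw-\bw'|.
\]
Since $|\dot C_j(\bw)-\dot C_j(\bw')|\le1$, this implies
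$\rho(w_j)^\theta|\dot C_j(\bw)-\dot C_j(\bw')|\le c\,|\bw-\bw'|^\theta$. Take
$\bw=(1-t)\bu+t\bx$ and $\bw'=(1-t)\bv+t\by$ with $0<t<1$. By concavity,
$\rho(w_j)\ge\rho(t)\{\rho(u_j)+\rho(x_j)\}$, so that
\[
  \{\rho(u_j)+\rho(x_j)\}^\theta\,|\dot C_j(\bw)-\dot C_j(\bw')|
  \le c\,\rho(t)^{-\theta}(|\bu-\bv|+|\bx-\by|)^\theta.
\]
Integrate over $t$ and note that $\int_0^1\rho(t)^{-\theta}\diff t<\infty$.
\end{proof}

\subsection{Increments of the empirical process}

In this subsection, $(\bU_i)_i$ is any strictly stationary sequence with uniform margins
and geometrically decaying alpha-mixing coefficients. No smoothness of $C$ is needed.

\begin{lemma}
\label{lem:moment}
Let $\eta\in(0,1/2)$ and let $q\ge2$ be an even integer. If $1/n\le h\le1$ and
$|\bu-\bv|\le h$, then
\[
  \Exp|\alpha_n(\bu)-\alpha_n(\bv)|^q\le c\,h^{q\eta}.
\]
\end{lemma}

\begin{proof}
Let $Y_i=\ind_{\{\bU_i\le\bu\}}-\ind_{\{\bU_i\le\bv\}}-C(\bu)+C(\bv)$. Then $\Exp Y_i=0$,
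$|Y_i|\le2$ and $\Exp|Y_i|\le2dh$. For $1\le p\le q$, put
\[
  A_p=\sum_{1\le i_1\le\cdots\le i_p\le n}|\Exp(Y_{i_1}\cdots Y_{i_p})|.
\]
For $p\ge2$, cut each tuple at its first largest gap, $k=i_{s+1}-i_s$ say. The covariance
of $Y_{i_1}\cdots Y_{i_s}$ and $Y_{i_{s+1}}\cdots Y_{i_p}$ is bounded in absolute value by
$c\,\alpha(k)$, by (F1), and also by $c\Exp|Y_1|\le ch$. It is thus bounded by
$c\,\alpha(k)^{1-2\eta}h^{2\eta}$. At most $n(k+1)^{p-1}$ tuples have largest gap $k$.
Therefore
\[
  A_p\le\sum_{s=1}^{p-1}A_sA_{p-s}
  +c\,nh^{2\eta}\sum_{k\ge0}(k+1)^{p-1}\alpha(k)^{1-2\eta},
\]
and the last series converges. As $A_1=0$ and $nh^{2\eta}\ge1$, induction on $p$ gives
$A_p\le c\,(nh^{2\eta})^{p/2}$. Finally,
$\Exp|\alpha_n(\bu)-\alpha_n(\bv)|^q\le n^{-q/2}q!\,A_q$.
\end{proof}

\begin{lemma}
\label{lem:osc}
Let $\theta\in(0,1/2)$ and let $\eps_n$ be as in \eqref{eq:eps}. There are random variables
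$M_n$ with $\sup_n\Exp M_n^2<\infty$ such that
\[
  |\alpha_n(\bu)-\alpha_n(\bv)|\le M_n(|\bu-\bv|+\eps_n)^\theta,\qquad\bu,\bv\in[0,1]^d.
\]
\end{lemma}

\begin{proof}
Choose $\eta<1/2$ and an even integer $q\ge2$ such that $\theta+d/q<\eta$. Let $m\ge0$ be the
largest integer with $2^{-m}\ge\eps_n$. For $0\le k\le m$, let $\Delta_k$ be the maximum of
$|\alpha_n(\bx)-\alpha_n(\by)|$ over all $\bx,\by$ in the grid $2^{-k}\{0,\ldots,2^k\}^d$ with
$|\bx-\by|\le2^{-k}$. There are at most $6^d2^{kd}$ such pairs, so Lemma~\ref{lem:moment}
gives $(\Exp\Delta_k^q)^{1/q}\le c\,2^{k(d/q-\eta)}$. By Minkowski's inequality,
$S_n=\sum_{k=0}^m2^{k\theta}\Delta_k$ is bounded in $L^q$, uniformly in $n$.

Let $\bu^{(k)}$ be $\bu$ rounded down to the $k$-th grid, and let $\bu^+$ be $\bu$ rounded up
to the $m$-th grid. Since $G_n$ is monotone and $C$ is $d$-Lipschitz,
\[
  \alpha_n(\bu^{(m)})-d\sqrt n\,2^{-m}\le\alpha_n(\bu)\le\alpha_n(\bu^+)+d\sqrt n\,2^{-m}.
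\]
As $\sqrt n\,2^{-m}\le2\sqrt n\,\eps_n=2\eps_n^\theta$, we find
$|\alpha_n(\bu)-\alpha_n(\bu^{(m)})|\le\Delta_m+2d\eps_n^\theta$.

Given $\bu$ and $\bv$, let $\ell$ be the largest integer in $\{0,\ldots,m\}$ with
$|\bu-\bv|\le2^{-\ell}$. Then $|\bu^{(\ell)}-\bv^{(\ell)}|\le2^{-\ell}$ and
$2^{-\ell}\le2(|\bu-\bv|+\eps_n)$. Moreover, $|\bu^{(k)}-\bu^{(k-1)}|\le2^{-k}$, and likewise
for $\bv$. Along the chain
$\bu,\bu^{(m)},\ldots,\bu^{(\ell)},\bv^{(\ell)},\ldots,\bv^{(m)},\bv$, we obtain
\[
  |\alpha_n(\bu)-\alpha_n(\bv)|\le4\sum_{k=\ell}^m\Delta_k+4d\eps_n^\theta
  \le4\cdot2^{-\ell\theta}S_n+4d\eps_n^\theta
  \le(8S_n+4d)(|\bu-\bv|+\eps_n)^\theta.
\]
Take $M_n=8S_n+4d$.
\end{proof}

\end{document}
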